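\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{\bf Universality in the Likelihood Geometry \\ of Determinantal Point Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every nonempty compact real algebraic set defined over $\QQ$ is the set of maximum likelihood estimates of a determinantal point process, already in rank three. Maximum likelihood estimation is complete for the existential theory of the reals, and approximating an estimate within total variation distance $1/10$ is hard for this class. We also settle Friedman's conjecture that the likelihood function has one real critical point in each region of the Grassmannian ${\rm Gr}(d,n)$. It holds if and only if $\min(d,n-d)\le 2$. For fixed $d\ge3$ and large $n$, it fails for every positive data vector.
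\end{abstract}

{\let\thefootnote\relax\footnotetext{\emph{MSC2020:} 62R01, 14M15, 14P25, 68Q17.}}

\section{Introduction}

A determinantal point process (DPP) models a random subset of a finite set whose elements repel one another. These models are common in machine learning, where they are often fitted by maximum likelihood \cite{KT}. The algebraic study of this optimization problem began in \cite{FSZ, DFRS}. Friedman \cite{Fri} described it completely for projection DPPs of rank two, and she conjectured that part of her description extends to higher rank. We determine exactly when her conjecture holds. We then show that, from rank three on, the problem contains all of compact real algebraic geometry over $\QQ$.

Let $K$ be a real symmetric $n\times n$ matrix with eigenvalues in $[0,1]$. The DPP with \emph{kernel} $K$ is the random subset $Z$ of $[n]$ with $\PP[I\subseteq Z]=\det K_I$. We write $q_I=\PP[Z=I]$, and we let $\cD_n$ be the set of all distributions $q$ that arise. The submodel $\cP_{d,n}$ of \emph{projection DPPs} is obtained when $K$ is the orthogonal projection onto a $d$-dimensional subspace. If this subspace is the row span of a $d\times n$ matrix $V$ with maximal minors $p_I$, then $Z$ has size $d$ and
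\begin{equation}\label{eqn:q}
q_I=\frac{p_I^2}{\sum_J p_J^2}=\frac{p_I^2}{\det(VV^T)}.
\end{equation}
The Zariski closure of $\cP_{d,n}$ is the squared Grassmannian ${\rm sGr}(d,n)$ of \cite{DFRS}. If the set $I$ is observed $u_I$ times, the log-likelihood function is $L_u=\sum_I u_I\log q_I$. A \emph{maximum likelihood estimate} (MLE) is a distribution in the model that maximizes $L_u$.

Take $V=[\Id_d\ A]$. Up to sign, the $p_I$ are then the square minors of $A$, including the empty minor $1$. Let $X_{d,n}$ be the set of real $d\times(n-d)$ matrices $A$ with no vanishing minor. Its connected components are the \emph{regions}. We call $u\in\RR^{\binom nd}$ \emph{positive} if all its entries are. For such data, every region contains a local maximum of $L_u$. Friedman proved that
\begin{equation}\label{eqn:conj}
\#\{\text{regions}\}=\#\{\text{local maxima of }L_u\}=\#\{\text{real critical points of }L_u\}
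\end{equation}
for $d=2$, and she conjectured the same for all $d\geq 3$ \cite[Conjecture 4.5]{Fri}.

\begin{theorem}\label{thm:classification}
Let $1\le d<n$. The equalities \eqref{eqn:conj} hold for generic positive data if and only if $\min(d,n-d)\le2$. In all other cases, both fail on a nonempty open set of positive data.
\end{theorem}

\begin{example}[$d=3$, $n=6$]\label{ex:36}
In $100$ random trials, \cite[Example 4.1]{Fri} always found $11904$ real critical points, all of them local maxima. However, let $u_{123}=u_{456}=10^5$ and let the other $18$ entries be $1$. We show in Section~\ref{sec:two} that one region then contains two local maxima.
\end{example}

For large $n$, no special choice of data is needed. By a \emph{saddle} we mean a nondegenerate critical point whose Hessian has exactly one positive eigenvalue.

\begin{theorem}\label{thm:many}
Fix $d\ge3$. For all large $n$, there is a region $\Omega$ of $X_{d,n}$ with these properties.
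\begin{enumerate}
\item For every positive $u$, the function $L_u$ has at least two critical points in $\Omega$. For generic positive $u$, it has at least $2^{n/50}$ saddles in $\Omega$.
\item For every positive $u$ with $\max_I u_I\le 2^{n/50}\min_I u_I$, the function $L_u$ has at least $2^{n/50}$ local maxima in $\Omega$.
\end{enumerate}
\end{theorem}

Our main results concern the global maxima, both in $\cP_{d,n}$ and in the full model $\cD_n$. Two sets are \emph{isomorphic} if there is a bijection between them that is given, in both directions, by rational functions without poles on these sets.

\begin{theorem}[Universality]\label{thm:universal}
Fix $d\ge3$, and let $Y$ be a nonempty compact real algebraic set defined over $\QQ$. There are $n$ and data $u\in\{0,1\}^{\binom nd}$ for which the MLEs in $\cP_{d,n}$ and in $\cD_n$ coincide and form a set isomorphic to $Y$.
\end{theorem}

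For instance, every closed smooth manifold is diffeomorphic to such a set $Y$ \cite{GS}.

The complexity class $\exists\RR$ consists of the problems that reduce in polynomial time to deciding whether integer polynomials have a common real zero. It contains NP and is widely believed to be larger; see \cite{SCM}.

\begin{theorem}[Complexity]\label{thm:complexity}
Fix $d\ge3$. The following hold for each of the models $\cP_{d,n}$ and $\cD_n$, when the input is a list of $d$-subsets $I_1,\dots,I_N$ of $[n]$.
\begin{enumerate}
\item Given $\tau\in\QQ$, it is $\exists\RR$-complete to decide whether the maximum of $q_{I_1}\cdots q_{I_N}$ is at least $\tau$.
\item Given a $d$-subset $J$, it is $\exists\RR$-hard to distinguish the case that every MLE has $q_J>0.24$ from the case that every MLE has $q_J<0.01$.
\end{enumerate}
In particular, it is $\exists\RR$-hard to compute a kernel whose distribution lies within total variation distance $1/10$ of an MLE.
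\end{theorem}

The closest earlier result is due to Grigorescu, Juba, Wimmer, and Xie \cite{GJWX}. They proved Kulesza's conjecture that maximum likelihood estimation in $\cD_n$ is NP-hard, with a gap in the optimal value. Theorem~\ref{thm:complexity} identifies the complexity of the exact decision problem, which is not in NP unless ${\rm NP}=\exists\RR$. We use their observation that optimal kernels encode orthogonal representations of the samples. Herrmann, Sokoli, and Ziegler \cite{HSZ} showed how to encode polynomial equations by cross products, provided the two factors of each product are not parallel. A likelihood maximizer need not respect this proviso, so we give an encoding in which it holds automatically.

Our results are in the spirit of Mn\"ev's universality theorem \cite{Mnev}. Together with Morse theory, that theorem already yields saddles for large $n$. It does not detect additional local maxima, since the topology of a connected manifold never forces them. For two related models, see \cite{FSW}, where \eqref{eqn:conj} is proved for squared linear models, and \cite{Fri2}, where several local maxima are found on the unsquared positive Grassmannian.

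Section~\ref{sec:two} verifies Example~\ref{ex:36} and proves Theorem~\ref{thm:classification}. Section~\ref{sec:many} builds the region of Theorem~\ref{thm:many}. Theorems~\ref{thm:universal} and~\ref{thm:complexity} are proved in Sections~\ref{sec:universal} and~\ref{sec:complexity}, which can be read independently of the two before. No proof relies on a computer.

\section{Regions with Two Maxima}\label{sec:two}

In this section and the next, $u$ is positive. Then $L_u$ is smooth and negative on $X_{d,n}$. Each set $\{L_u\ge c\}$ is compact, because it is closed in the real Grassmannian and avoids the hyperplanes $p_I=0$. The differentials of the functions $\log q_I$ span every cotangent space. By Sard's theorem, the critical points are therefore nondegenerate for generic $u$. They then form a discrete semialgebraic set, which is finite.

\begin{lemma}\label{lem:morse}
Let $\Omega$ be a region, with first Betti number $b_1$.
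\begin{enumerate}
\item Let $W$ be closed in $\Omega$. Suppose that $A_1,\dots,A_k$ lie in distinct components of $\Omega\setminus W$ and that $L_u(A_i)>\sup_W L_u$ for all $i$. Then $\Omega$ contains at least $k$ local maxima, for $u$ and for all nearby data.
\item If $u$ is generic and $\Omega$ contains $k$ local maxima, then it contains at least $k-1+b_1$ saddles.
\item If $b_1>0$, then $\Omega$ contains at least two critical points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The function $L_u$ attains a maximum on the closure in $\Omega$ of the component of $A_i$. This maximum is not on $W$, so it is a local maximum inside the component. The hypothesis is open in $u$, because $(1-\varepsilon)u\le u'\le(1+\varepsilon)u$ implies $(1+\varepsilon)L_u\le L_{u'}\le(1-\varepsilon)L_u$.

(2) This is the Morse inequality for the proper positive function $-L_u$ on $\Omega$.

(3) If the maximum were the only critical point, the gradient flow would move every loop in $\Omega$ into a small ball around it.
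\end{proof}

The next lemma lets us increase $d$ and $n$.

\begin{lemma}[Bordering]\label{lem:border}
Let $A\in X_{d,n}$, and let $\mu$ and $\nu$ be the smallest and largest absolute values of its minors. For $0<\varepsilon\le\mu/(3\nu)$, append to $A$ the row or the column $(\varepsilon,\varepsilon^2,\varepsilon^3,\dots)$. All minors of the resulting matrix have absolute value between $\varepsilon^n\mu/2$ and $\nu$.
\end{lemma}
\begin{proof}
A new minor is a sum of terms $\pm\varepsilon^jm_j$, where the exponents $j\in[n]$ are distinct and the $m_j$ are minors of $A$. Let $i$ be the least exponent. Its term has absolute value at least $\varepsilon^i\mu$, and the others contribute at most $\nu\varepsilon^{i+1}/(1-\varepsilon)\le\varepsilon^i\mu/2$. The whole sum is at most $\nu\varepsilon/(1-\varepsilon)\le\nu$ in absolute value.
\end{proof}

We turn to Example~\ref{ex:36}. The idea is that the dominant data pull $A$ towards the orthogonal group, and that the only nonnegative orthogonal matrices are the permutation matrices.

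\begin{proposition}\label{prop:36}
For the data in Example~\ref{ex:36}, some region of $X_{3,6}$ contains two local maxima.
\end{proposition}
\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $AA^T$. By \eqref{eqn:q},
\[
f(A):=\log(64\,q_{123}\,q_{456})=\sum_{i=1}^3\log\frac{4\lambda_i}{(1+\lambda_i)^2},
\]
and no summand is positive. For $0<t<1$, consider
\[
A_t=\begin{pmatrix}a&b&c\\c&a&b\\b&c&a\end{pmatrix},\qquad a=1-t,\quad b=t,\quad c=a^2b^2.
\]
Up to sign, its $2\times2$ minors are $a^2(1-b^3)$, $b^2(1-a^3)$ and $ab(1-a^3b^3)$. The eigenvalues of $A_tA_t^T$ are $(1+c)^2$ and, twice, $1-3ab-c+c^2>0$. So no minor vanishes, and the path $A_t$ stays in one region $\Omega$. All matrices in $\Omega$ have positive entries.

Let $W=\{A\in\Omega: A_{11}^2=1/2\}$, and let $A\in W$. Suppose that all $\lambda_i$ lie in $(3/4,5/4)$. Then the entries of $A^TA-\Id_3$ and $AA^T-\Id_3$ are less than $1/4$ in absolute value. Hence $A_{21}^2+A_{31}^2>1/4$, so $A_{i1}^2>1/8$ for some $i\in\{2,3\}$. This gives $(AA^T)_{1i}\ge A_{11}A_{i1}>1/4$, a contradiction. So some $\lambda_i$ lies outside $(3/4,5/4)$, and
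\begin{equation}\label{eqn:wall}
f\le\log(80/81)<-1/81\qquad\text{on }W.
\end{equation}
The matrices $A_{0.01}$ and $A_{0.99}$ are separated by $W$. For both, the eigenvalues above lie in $(0.97,1.001)$, which gives
\begin{equation}\label{eqn:ends}
f(A_{0.01})>-0.001\qquad\text{and}\qquad f(A_{0.99})>-0.001.
\end{equation}
Their minors exceed $2.9\cdot10^{-6}$ in absolute value, and $\det(VV^T)<8$. Thus $\log q_I>-28$ for all $I$. It follows that $L_u+10^5\log64$ exceeds $-100-18\cdot28=-604$ at these two matrices. On $W$ it is less than $-10^5/81<-1234$. Now apply Lemma~\ref{lem:morse}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
For $d=1$, the regions are orthants, each with a single critical point. The case $d=2$ is \cite[Section 4]{Fri}. Transposition identifies $X_{d,n}$ with $X_{n-d,n}$ and permutes the $q_I$. This settles the cases $\min(d,n-d)\le2$.

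Let $3\le d\le n-3$. By Lemma~\ref{lem:border}, the path $A_t$, for $0.01\le t\le0.99$, is the upper left block of a path $\hat A_t$ in $X_{d,n}$ whose other entries are as small as we like. Let $\hat\Omega$ be the region containing this path. Let $I=[d]$, and let $J$ index the upper left $3\times3$ minor. If $\hat A\in\hat\Omega$ has upper left block $A$, then $A\in\Omega$. Moreover $\log(64\,q_Iq_J)\le f(A)$, because the denominator in \eqref{eqn:q} has only gained terms. The two sides become equal as the new entries tend to $0$. So \eqref{eqn:wall} and \eqref{eqn:ends} hold for $\log(64\,q_Iq_J)$ on $\hat\Omega$, with the preimage of $W$ in place of $W$.

Take $u_I=u_J$ large and all other entries equal to $1$. By Lemma~\ref{lem:morse}(1), the region $\hat\Omega$ contains two local maxima for an open set of data. By Lemma~\ref{lem:morse}(2), it also contains a saddle for the generic data in this set. Both equalities in \eqref{eqn:conj} therefore fail.
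\end{proof}

\section{Regions with Many Critical Points}\label{sec:many}

We now build a region that contains the edge graph of a cube, and in which some $q_I$ is doubly exponentially small wherever an edge is crossed. The first step turns inequalities into sign conditions on Pl\"ucker coordinates. Placing the parts of a construction at very different scales goes back to Mn\"ev \cite{Mnev} and Shor \cite{Shor}. Repeated squaring in point configurations is due to Goodman, Pollack, and Sturmfels \cite{GPS}. We need explicit bounds, so we give a direct construction. Throughout, $C,C_1,C_2,\dots$ denote absolute constants.

A \emph{system} consists of $k$ variables, required to satisfy $\xi_1<\dots<\xi_k$, and $g$ inequalities
\begin{equation}\label{eqn:gate}
(a_1-e)(a_2-e)>(b_1-e)(b_2-e).
\end{equation}
Here $e$ is a variable, and $a_1,a_2,b_1,b_2$ are variables, not necessarily distinct, that all lie on the same side of $e$. The conditions are invariant under increasing affine maps, so we fix two of the variables to be $0$ and $1$. Let $S\subset\RR^k$ be the set of solutions, and put $n=2+k+10g$. The \emph{size} $B$ of a solution is $n$ plus the maximum of the $|\xi_i|$, the reciprocals of the gaps $\xi_{i+1}-\xi_i$, and the reciprocals of the slacks in \eqref{eqn:gate}. It is a continuous function on $S$.

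\begin{lemma}\label{lem:forcing}
There are continuous maps $\sigma:S\to X_{3,n}$ and $\pi:X_{3,n}\to\RR^k$ such that:
\begin{enumerate}
\item $\pi\circ\sigma$ is the identity, and $\pi$ maps every region that meets $\sigma(S)$ into $S$;
\item each coordinate of $\pi$, other than $0$ and $1$, has the form $\pm p_Ip_J/(p_{I'}p_{J'})$ with $I\ne J$;
\item if $\xi$ has size $B$, the minors of $\sigma(\xi)$ have absolute value between $B^{-Cn}$ and $B^{Cn}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe a $3\times n$ matrix, and $\sigma(\xi)$ will represent its row span. Its first columns are $h=(1,0,0)$ and $v=(0,1,0)$. The others have the form $(x,y,1)$, and we view them as points in the plane. Up to sign, the maximal minors are $1$, differences of $x$-coordinates, differences of $y$-coordinates, and doubled areas of triangles. There is one \emph{reference point} for each variable. For each inequality there are two \emph{gates}. A gate consists of five points $E,P_1,P_2,Q_1,Q_2$, belonging to the variables $e,a_1,a_2,b_1,b_2$.

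\smallskip
\emph{The $x$-coordinates.} A reference point gets the value of its variable. Number all gate points, and give the $j$th one the value of its variable shifted by $j\eta$, where $\eta=B^{-C_1}$. Shift $P_i$ towards $e$ and $Q_i$ away from $e$. Shift $E$ to the left in one gate and to the right in the other. For large $C_1$, all shifts are smaller than half of every gap, and all $x$-coordinates differ by at least $\eta$. In a gate, let $\alpha_i$ and $\beta_i$ be the horizontal distances from $E$ to $P_i$ and $Q_i$. For large $C_1$ we also have $\alpha_1\alpha_2-\beta_1\beta_2\ge1/(2B)\ge\eta$.

\smallskip
\emph{The heights in a gate.} Let $\varepsilon=B^{-C_2}$. Put $y(E)=0$ and
\[
y(P_1)=\alpha_1\beta_2(1+2\varepsilon),\quad y(P_2)=\alpha_1\alpha_2,\quad
y(Q_1)=\beta_1\beta_2(1+3\varepsilon),\quad y(Q_2)=\alpha_1\beta_2(1+\varepsilon).
\]
For $\varepsilon=0$, the triples $EP_1Q_1$ and $EP_2Q_2$ lie on two distinct lines through $E$, and $P_1$ and $Q_2$ have the same height. Every other doubled area or height difference in the gate is, up to sign, either $\alpha_1\alpha_2-\beta_1\beta_2$ or a product of at most three differences of $x$-coordinates. It is thus at least $\eta^3$ in absolute value. For large $C_2$, the perturbation changes it by less than $\eta^3/2$. The three vanishing quantities become $\varepsilon\alpha_1\beta_1\beta_2$, $\varepsilon\alpha_1\alpha_2\beta_2$ and $\varepsilon\alpha_1\beta_2$, up to sign. We also have
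\begin{equation}\label{eqn:signs}
y(P_1)>y(Q_2)>0,\quad y(P_2)>y(Q_1)>0,\quad
\frac{y(Q_1)}{\beta_1}>\frac{y(P_1)}{\alpha_1},\quad \frac{y(Q_2)}{\beta_2}>\frac{y(P_2)}{\alpha_2}.
\end{equation}

\emph{Stacking.} Each gate is a layer, and so is each reference point, at height $0$. Number the layers $1,2,\dots$ and raise the $j$th by $H^j$, where $H=B^{C_3}$. Consider a triangle that meets several layers, the highest being the $j$th. Its doubled area is $H^j\Delta+O(B^3H^{j-1})$, where $\Delta\ge\eta$ is a difference of two of its $x$-coordinates. For large $C_3$, this is at least $1$, and so are the height differences between layers. Hence no minor vanishes, $\sigma$ is continuous, and (3) holds.

\smallskip
\emph{The map $\pi$.} For $A\in X_{3,n}$, rescale the last $n-2$ columns of $[\Id_3\ A]$ to the form $(x,y,1)$. The resulting planar configuration depends continuously on $A$. For $A=\sigma(\xi)$, it is a translate of the one above. Let $R_0$ and $R_1$ be the reference points of $0$ and $1$, and write brackets for determinants. The coordinate of $\pi$ at a reference point $R$ is
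\[
\frac{x(R)-x(R_0)}{x(R_1)-x(R_0)}=\frac{[v,R_0,R]\,[v,h,R_1]}{[v,R_0,R_1]\,[v,h,R]}.
\]
This gives (2), and $\pi\circ\sigma$ is the identity.

The order of the $x$-coordinates, the order of the $y$-coordinates and the orientations of the triangles are constant on a region. So \eqref{eqn:signs} holds throughout any region that meets $\sigma(S)$, with heights measured from $E$. Multiplying its four inequalities gives $\alpha_1\alpha_2>\beta_1\beta_2$. Write $a_i,b_i,e$ for the $x$-coordinates of the reference points, and put $e'=x(E)$. By the order of the $x$-coordinates,
\[
(a_1-e')(a_2-e')>\alpha_1\alpha_2>\beta_1\beta_2>(b_1-e')(b_2-e').
\]
The difference of the outer terms is an affine function of $e'$. The two gates show that it is positive at points on both sides of $e$, so it is positive at $e$. This proves (1).
\end{proof}

Fix $m\ge4$. We apply Lemma~\ref{lem:forcing} to the system with the $5m+5$ variables
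\[
0<s_{2m}<\dots<s_1<s_0=1<w<\lambda<t_0<z_1<r_1<t_1<\dots<z_m<r_m<t_m
\]
and the following $4m+3$ inequalities, where $i=1,\dots,m$:
\begin{gather}
\lambda>w^2,\qquad(\lambda-1)^2>(\lambda-w)\lambda,\qquad ws_m>1,\label{eqn:sys1}\\
t_i>\lambda t_{i-1},\qquad(r_i-t_{i-1})^2>(z_i-t_{i-1})(t_i-t_{i-1}),\label{eqn:sys2}\\
s_{i-1}z_i>s_ir_i,\qquad s_{m+i-1}^2>s_{m+i}.\label{eqn:sys3}
\end{gather}
After inserting factors $1$, each has the form \eqref{eqn:gate} with $e\in\{0,\lambda,t_{i-1}\}$. The lemma then uses $45m+37$ columns. Put $\varphi_i=r_i^2-t_{i-1}t_i$.

\begin{lemma}[Walls]\label{lem:walls}
At each point of $S$, at most one $\varphi_i$ vanishes. If one does, then $s_{2m}<(4/5)^{2^m}$.
\end{lemma}
\begin{proof}
By \eqref{eqn:sys1}, we have $2-1/\lambda<w<\sqrt\lambda$. Hence $\lambda^3-(2\lambda-1)^2=(\lambda-1)(\lambda^2-3\lambda+1)$ is positive, and so $\lambda>9/4$. Suppose that $\varphi_i=0$, and put $\kappa=r_i/t_{i-1}=\sqrt{t_i/t_{i-1}}$. By \eqref{eqn:sys2},
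\[
\kappa>\sqrt\lambda>\max(w,3/2)\qquad\text{and}\qquad z_i/r_i<2/(1+\kappa).
\]
By \eqref{eqn:sys3}, we have $s_m<\prod_jz_j/r_j$, and every factor is less than $1$. So $s_m<4/5$, and $s_{2m}<s_m^{2^m}$ gives the bound. If two of the $\varphi_i$ vanished, then $s_m<4/(1+w)^2\le1/w$, contrary to \eqref{eqn:sys1}.
\end{proof}

Let $\rho=3^{-m}/(100m)$, and let $\Gamma$ be the union of the edges of the cube $[\rho,1-\rho]^m$.

\begin{lemma}[Edges]\label{lem:edges}
There is a continuous map $\xi:\Gamma\to S$ whose values at the vertices have size at most $2^{Cm}$. The value of $\varphi_i$ at $\xi(\theta)$ is an increasing function of $\theta_i$ alone, negative at $\rho$ and positive at $1-\rho$.
\end{lemma}
\begin{proof}
Put $w=15/8$, $\lambda=4$, $t_i=5^{i+1}$, and
\[
r_i=t_{i-1}(1+4\theta_i),\quad z_i=t_{i-1}(1+4\theta_i^2-\rho^2),\quad
s_i=(1-\rho)\frac{z_i}{r_i}s_{i-1},\quad s_{m+i}=s_{m+i-1}^3.
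\]
The order conditions and all inequalities except $ws_m>1$ follow by substitution. We always have $z_i/r_i\ge3/5$, because $4\theta_i^2-2.4\,\theta_i+0.4\ge0.04\ge\rho^2$. If $\theta_i\in\{\rho,1-\rho\}$, then $z_i/r_i\ge1-5\rho$. On $\Gamma$, the latter holds for all but at most one index. Hence $s_m\ge\frac35(1-6m\rho)>8/15$, as required.

At a vertex, $s_m\ge1-6m\rho$, so $s_{2m}=s_m^{3^m}\ge0.94$. All gaps and slacks are then at least $\rho^2$, and all variables are at most $5^{m+1}$. This bounds the size. Finally, $\varphi_i=t_{i-1}^2((1+4\theta_i)^2-5)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $m=\lfloor(n-d-34)/45\rfloor$. The matrices $\sigma(\xi(\theta))$ have format $3\times(45m+34)$. Border them by $d-3$ rows and at most $44$ columns, each time with $\varepsilon=\mu/(3\nu)$ in Lemma~\ref{lem:border}. This gives a continuous map $\gamma:\Gamma\to X_{d,n}$. Let $\Omega$ be the region that contains its image. Passing to the upper left block and applying $\pi$ maps $\Omega$ into $S$. We may therefore regard $s_{2m}$ and $\varphi=(\varphi_1,\dots,\varphi_m)$ as continuous functions on $\Omega$. Note that $2^m\ge2^{n/50}$ for large $n$.

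(1) Let $U\subset\RR^m$ be the set of vectors with at most one zero coordinate. It is the union of the open orthants and the walls between adjacent orthants. By Lemma~\ref{lem:walls}, $\varphi(\Omega)\subseteq U$. By Lemma~\ref{lem:edges}, $\varphi\circ\gamma$ maps $\Gamma$ homeomorphically onto the edge graph of a box around the origin. Each wall is a closed cooriented hypersurface in $U$, and exactly one edge crosses it, once. The coefficient of an edge in a cycle of $\Gamma$ is thus the intersection number of the image cycle with a wall. So $H_1(\Gamma)\to H_1(\Omega)\to H_1(U)$ is injective, and
\[
b_1(\Omega)\ge b_1(\Gamma)=m2^{m-1}-2^m+1\ge2^m.
\]
Now apply parts (2) and (3) of Lemma~\ref{lem:morse}.

(2) Let $W=\{\varphi_1\cdots\varphi_m=0\}\subset\Omega$. By Lemma~\ref{lem:forcing}(2), there are $I\ne J$ with $q_Iq_J\le s_{2m}^2$ on $\Omega$. Lemma~\ref{lem:walls} gives
\[
L_u\le-2^{m+1}\log(5/4)\cdot\min_I u_I\qquad\text{on }W.
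\]
At a vertex of $\Gamma$, the minors of $\sigma(\xi(\theta))$ have logarithms $O(n^2)$ in absolute value. Each bordering multiplies this bound by $O(n)$. Hence $L_u\ge-n^{c}\max_Iu_I$ at the images of the vertices, for a constant $c$ depending only on $d$. Since $m=n/45-O(d)$, this exceeds the bound on $W$ for large $n$. The $2^m$ vertices have distinct sign vectors under $\varphi$, so Lemma~\ref{lem:morse}(1) applies.
\end{proof}

\section{Universality}\label{sec:universal}

From now on, the data are a list of $d$-subsets $I_1,\dots,I_N$ whose union is $[n]$. Let $D_i$ be the number of samples that contain $i$, and put
\[
\ell(q)=\prod_{t=1}^Nq_{I_t},\qquad\Lambda=\prod_{i=1}^n(D_i/N)^{D_i}.
\]
The next lemma is a quantitative form of the Hadamard bound in \cite{GJWX}. The formula for the diagonal of an optimal kernel also appears there, and goes back to \cite{BMRU}.

\begin{lemma}\label{lem:hadamard}
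\begin{enumerate}
\item Let $w_1,\dots,w_n$ be unit vectors spanning $\RR^d$, and let $V$ have columns $\sqrt{D_i/N}\,w_i$. Then $\det(VV^T)\le1$, and the projection DPP of $V$ satisfies
\[
\ell(q)\ge\Lambda\prod_t\det(w_i:i\in I_t)^2.
\]
\item Let $K$ be a kernel of an MLE $q$ in $\cP_{d,n}$ or in $\cD_n$. Then $K_{ii}=D_i/N$, and $\ell(q)=(1-\Delta)\Lambda$ with $\Delta\ge0$. Write $K_{ij}=\sqrt{K_{ii}K_{jj}}\,\langle w_i,w_j\rangle$ with unit vectors $w_i\in\RR^n$. For every sample $I$, all distinct $a,b\in I$ and all $j\in[n]$,
\[
\langle w_a,w_b\rangle^2\le\Delta\qquad\text{and}\qquad {\rm dist}\big(w_j,{\rm span}(w_i:i\in I)\big)^2\le N\Delta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matrix $VV^T$ is positive definite with trace $d$, so its determinant is at most $1$. Now use \eqref{eqn:q}.

(2) Both models are compact, and the maximum of $\ell$ is positive. Both are stable under multiplying $q_I$ by $\prod_{i\in I}\tau_i$, with $\tau_i>0$, and renormalizing. For $\cP_{d,n}$, this rescales the columns of $V$. If $K$ has no eigenvalue $1$, then $q_I$ is proportional to $\det\Theta_I$ for $\Theta=K(\Id_n-K)^{-1}$, and the operation rescales the rows and columns of $\Theta$. The rest of $\cD_n$ follows by continuity. Differentiating $\log\ell$ in $\tau_i$ at an MLE gives $D_i=N\,\PP[i\in Z]=NK_{ii}$.

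Let $I$ be a sample, and let $G_I$ be the Gram determinant of $(w_i)_{i\in I}$. Then $q_I\le\det K_I=G_I\prod_{i\in I}K_{ii}$, and $G_I\le1-\langle w_a,w_b\rangle^2$. The ratios $q_{I_t}/\prod_{i\in I_t}K_{ii}$ thus lie in $[0,1]$, and their product is $1-\Delta$. So $\Delta\ge0$, and each ratio is at least $1-\Delta$. This gives the first bound. For $j\notin I$, let $\delta_j$ be the distance in the second bound. Then
\[
q_I\le\det K_I-\det K_{I\cup\{j\}}=(1-K_{jj}\delta_j^2)\det K_I.
\]
Hence $K_{jj}\delta_j^2\le\Delta$, and $K_{jj}\ge1/N$.
\end{proof}

A \emph{representation} of the samples assigns to each $i\in[n]$ a line $\RR w_i\subset\RR^d$, with $|w_i|=1$, so that the lines in each sample are pairwise orthogonal.

\begin{corollary}\label{cor:reps}
In both models, the maximum of $\ell$ is at most $\Lambda$, with equality if and only if the samples have a representation. In that case, the MLEs in both models are exactly the distributions
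\begin{equation}\label{eqn:mle}
q_I=\det(w_i:i\in I)^2\prod_{i\in I}(D_i/N),\qquad|I|=d,
\end{equation}
where $w$ ranges over the representations.
\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{lem:hadamard}(2). For a representation, the matrix $V$ in Lemma~\ref{lem:hadamard}(1) satisfies $VV^T=\frac1N\sum_t\sum_{i\in I_t}w_iw_i^T=\Id_d$. So \eqref{eqn:mle} is the projection DPP with kernel $V^TV$, and its likelihood is $\Lambda$. Conversely, if an MLE has $\Delta=0$, then the vectors in Lemma~\ref{lem:hadamard}(2) form a representation in a $d$-dimensional space, and $K=V^TV$.
\end{proof}

It suffices to prove Theorems~\ref{thm:universal} and~\ref{thm:complexity} for $d=3$. Indeed, add the same $d-3$ new elements to every sample. At an MLE, they have $K_{ii}=1$, so the kernel has the form $K'\oplus\Id_{d-3}$. The estimation problem is therefore unchanged.

Given a graph $G$ without isolated vertices, form one sample from each edge by adding a new element to it. The line of this element is determined by the other two. So the representations of these samples are the \emph{representations of $G$}: the maps from its vertices to $\RR\PP^2$ that send adjacent vertices to orthogonal points. Different vertices may have the same image.

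Let $G_0$ be the graph of Yu and Oh \cite{YO}. Its vertices are the $13$ points of $\RR\PP^2$ with coordinates in $\{0,\pm1\}$, and its edges are the orthogonal pairs. Rigidity of this configuration was studied in \cite{XSBC}. We need a version that also excludes degenerate representations.

\begin{lemma}[Rigid frame]\label{lem:frame}
Every representation of $G_0$ is carried to the defining one by an orthogonal transformation, which is unique up to sign.
\end{lemma}
\begin{proof}
Move the images of $e_1,e_2,e_3$ to $e_1,e_2,e_3$. The vertices $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$ are then sent to
\[
y_1=(0,a_1,b_1),\qquad y_2=(b_2,0,a_2),\qquad y_3=(a_3,b_3,0).
\]
The vertices $(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$ are sent to the vectors $y_i'$ obtained by replacing $(a_i,b_i)$ with $(b_i,-a_i)$. Each of the triples $y_1'y_2'y_3'$, $y_1'y_2y_3$, $y_1y_2'y_3$ and $y_1y_2y_3'$ has a common neighbor among the four vertices $(\pm1,\pm1,1)$, so it is linearly dependent. Since $\det(y_1,y_2,y_3)=a_1a_2a_3+b_1b_2b_3$, we obtain
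\[
a_1a_2a_3=b_1b_2b_3,\quad b_1a_2a_3=a_1b_2b_3,\quad a_1b_2a_3=b_1a_2b_3,\quad a_1a_2b_3=b_1b_2a_3.
\]
Suppose that $a_1^2\ne b_1^2$. The first two equations give $a_2a_3=b_2b_3=0$, and the last two give $b_2a_3=a_2b_3=0$. This is impossible, as $y_2,y_3\ne0$. By cyclic symmetry, $b_i=\pm a_i$ for all $i$. The product of the three signs is $1$, so changing signs of coordinates makes them all positive. The last four vertices are each orthogonal to two distinct points that are now in place, so they are in place too. Finally, only $\pm\Id_3$ fix the lines of $e_1,e_2,e_3$ and $(1,1,1)$.
\end{proof}

A representation of a graph containing $G_0$ is \emph{normalized} if it restricts to the defining one on $G_0$. We use coordinates $(c_j,s_j)$ on the $j$th factor of a torus $(S^1)^k$. The next construction uses von Staudt's arithmetic; compare \cite{HSZ}.

\begin{lemma}[Arithmetic]\label{lem:arithmetic}
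Let $T\subseteq(S^1)^k$ be the zero set of polynomials that are computed from $0,\pm1,\frac12$ and the coordinates by $r$ additions and multiplications. One can construct a graph $G\supseteq G_0$, of size $O(k+r)$, whose normalized representations are in bijection with $T$.
\end{lemma}
\begin{proof}
We read a vector $(x,y,z)$ either as a point of the projective plane or as the line $xX+yY+z=0$. Incidence is then orthogonality. Suppose that two vertices have distinct images in every normalized representation. A new vertex adjacent to both is forced to be their cross product, and it imposes no condition on the old vertices. In this way we can join distinct points and intersect distinct lines. The graph $G_0$ supplies the points $(0,0)$ and $(\pm1,0)$, and the points at infinity in the horizontal, vertical and antidiagonal directions. It also supplies the lines $X=0$, $X=\pm1$, $Y=0$, $X=Y$ and $X+Y=1$.

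\emph{Inputs.} For each $j$, add a vertex $f_j$ adjacent to $e_3$. Its image is an arbitrary direction $\pm(a,b,0)$ with $a^2+b^2=1$. Construct the perpendicular direction $f_j'=f_j\times e_3$. The line through $(-1,0)$ in direction $f_j$ meets the line through $(1,0)$ in direction $f_j'$ at $(c_j,s_j)=(a^2-b^2,2ab)$. This is a bijection from directions to $S^1$.

\emph{Operations.} We store a number $x$ as the line $X=x$. Using the diagonal, we can pass between the lines $X=x$ and $Y=x$. So we can extract the coordinates of a point, and we can form a point from two numbers. The antidiagonal line through $(x,y)$ meets $Y=0$ at $(x+y,0)$. The line through $(0,0)$ and $(1,y)$ meets $X=x$ at $(x,xy)$. The diagonal meets $X+Y=1$ at $(\frac12,\frac12)$.

Each step joins an affine point to a point at infinity, joins $(0,0)$ to $(1,y)$, or intersects two nonparallel lines. No step degenerates, whatever the inputs are.

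\emph{Tests.} The line $X=x$ is the vector $(1,0,-x)$, which is orthogonal to $e_3$ exactly when $x=0$. For each defining polynomial, add a \emph{test edge} from $e_3$ to the vertex that stores its value.
\end{proof}

It remains to place an arbitrary compact set in a torus without creating new points.

\begin{lemma}\label{lem:torus}
Every compact real algebraic set $Y$ defined over $\QQ$ is isomorphic to an algebraic subset of some torus $(S^1)^k$, also defined over $\QQ$.
\end{lemma}
\begin{proof}
Choose a positive integer $R$ such that $R^2-|x|^2>0$ on $Y$. By the Positivstellensatz over $\QQ$ \cite[Section 4.2]{PD}, there are sums of squares $\sigma,\tau\in\QQ[x]$ with $\sigma\cdot(R^2-|x|^2)=1+\tau$ on $Y$. In particular, $\sigma>0$ on $Y$. Write $\sigma(1+\tau)=\sum_jh_j^2$. Adjoining the coordinates $h_j/\sigma$ embeds $Y$ as an algebraic subset of the sphere of radius $R$. After scaling, we may assume that $\sum_jx_j^2=1$ is one of the equations of $Y\subset\RR^m$.

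Let $Y_\CC$ be the set of complex solutions of these equations with all $1+x_i^2\ne0$. Map it to $(\CC\PP^1)^{m+m^2}$ by the functions $x_i$ and $t_{ij}=x_ix_j/(1+x_i^2)$. The Euclidean closure of the image equals its Zariski closure, and it is defined over $\QQ$. We claim that its real points are exactly the image of $Y$. This is clear for points where all $x_i$ are finite. Any other point is the limit of a sequence in which one coordinate $x_i$ has maximal modulus and tends to $\infty$. Along this sequence, the $t_{ij}$ are bounded, $t_{ii}\to1$, and
\[
\sum_jt_{ij}^2=\frac{x_i^2}{(1+x_i^2)^2}\longrightarrow0.
\]
So the limits of the $t_{ij}$ are finite and not all real, which proves the claim.

Now identify each $\RR\PP^1$ with $S^1$ as in Lemma~\ref{lem:arithmetic}. The square of a multihomogeneous polynomial in the pairs $(a,b)$ is a polynomial in the pairs $(c,s)$. Hence the image of $Y$ is algebraic over $\QQ$. Each $x_i$ is recovered as $s/(1+c)$ on its factor, where $c\ne-1$.
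\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemma~\ref{lem:torus}, we may assume that $Y=T\subseteq(S^1)^k$. Take the samples of the graph in Lemma~\ref{lem:arithmetic}. They are distinct, so $u$ has entries in $\{0,1\}$. By Corollary~\ref{cor:reps} and Lemma~\ref{lem:frame}, the two models have the same MLEs, and \eqref{eqn:mle} maps $T$ onto them.

Each line in the representation is spanned by an iterated cross product. This is a vector of multihomogeneous polynomials in the input pairs $(a,b)$, and it does not vanish on $T$. So each $q_I$ is a quotient of polynomials of the same even multidegree. It is thus a rational function of the $(c_j,s_j)$ without poles on $T$.

Conversely, $\PP[\{i,j\}\subseteq Z]=(D_iD_j/N^2)(1-\langle w_i,w_j\rangle^2)$ for $i\ne j$, and the left side is linear in $q$. For the unit vector $f_j=(a,b,0)$, we have
\[
c_j=2\langle f_j,e_1\rangle^2-1\qquad\text{and}\qquad s_j=2\big\langle f_j,(e_1+e_2)/\sqrt2\big\rangle^2-1.
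\]
Both $e_1$ and $e_1+e_2$ are vertices of $G_0$. So the point of $T$ is an affine function of $q$.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

We reduce from the following problem, which is $\exists\RR$-complete by \cite{AAM}. The input is a list of polynomials $F_1,\dots,F_r$ in $x_1,\dots,x_k$, each of the form $x_a-1$, $x_a+x_b-x_c$ or $x_ax_b-1$. The question is whether they have a common zero in $[\frac12,2]^k$. We substitute $x_j=(5+3c_j)/4$, which maps $(S^1)^k$ onto this box.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(1)]
Membership of $K$ in either class of kernels can be expressed by polynomial equations. For $\cD_n$, write $K$ and $\Id_n-K$ as Gram matrices. For $\cP_{d,n}$, require $K=K^T=K^2$ and ${\rm tr}\,K=d$. We have $q_I=(-1)^{n-|I|}\det(K-E)$, where $E$ is the diagonal indicator matrix of $[n]\setminus I$. Determinants can be computed by polynomially many additions and multiplications. So the problem is in $\exists\RR$.

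For hardness, apply Lemma~\ref{lem:arithmetic} to $F_1,\dots,F_r$, and take $\tau=\Lambda$. This number has polynomially many bits. By Corollary~\ref{cor:reps}, it is attained exactly when the $F_i$ have a common zero in the box.
\end{proof}

For part (2), we give the likelihood a second option. It can either solve the equations or commit an error so small that only an exact solution does better. A similar use of repeated squaring appears in the work of Etessami and Yannakakis on approximating Nash equilibria \cite{EY}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
We use the following consequence of \cite[Theorem 1]{JPT}, applied to the quartic $\sum_iF_i^2$. If the $F_i$ have no common zero in the box, then
\begin{equation}\label{eqn:gap}
\max_i|F_i|\ge\gamma:=2^{-2^{C_1(k+r)}}\qquad\text{everywhere on the box.}
\end{equation}
Let $m=C_2(k+r)$, where $C_2$ is a large constant chosen at the end. No other constant depends on $C_2$. The number $\delta=2^{-2^m}$ is computed from $\frac12$ by $m$ squarings. Add an input $(c_0,s_0)$, and apply Lemma~\ref{lem:arithmetic} to the equations
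\[
(1-c_0)F_1=\dots=(1-c_0)F_r=0,\qquad(1+c_0)\,\delta=0.
\]
The resulting graph has $N_0=O(m)$ edges. To its samples, add $100N_0$ copies of each of the triples $\{e_1,e_2,e_3\}$ and $\{f_0,f_0',e_3\}$. These triples are already pairwise adjacent, so the representations are unchanged. We now have $N=201N_0$ samples. Put $J=\{e_1,f_0,e_3\}$.

\smallskip
\emph{Suppose that the $F_i$ have a common zero.} Then the samples have a representation. Every normalized representation has $c_0=-1$, so $f_0$ is sent to $e_2$. By \eqref{eqn:mle}, every MLE satisfies
\[
q_J\ge\frac{100}{201}\cdot\frac{100}{201}\cdot\frac{200}{201}>0.24.
\]

\emph{Suppose that they have none.} Run the construction with $c_0=1$ and any other inputs. Only the last test edge is violated, by the vectors $(1,0,-2\delta)$ and $e_3$. Complete them by their cross product. The three unit vectors have squared determinant $1/(1+4\delta^2)$. By Lemma~\ref{lem:hadamard}(1), every MLE therefore has $\Delta\le4\delta^2$.

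Fix an MLE, with kernel $K$ and unit vectors $w_i$ as in Lemma~\ref{lem:hadamard}(2). Project these vectors to the span of the sample $\{e_1,e_2,e_3\}$, which has dimension three, and normalize them. Each moves by $O(\delta\sqrt N)$. We obtain unit vectors in $\RR^3$ whose inner products along all edges are $O(\delta\sqrt N)$.

Apply the \L{}ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} on the compact set $(\RR\PP^2)^{13}$, together with Lemma~\ref{lem:frame}. After an orthogonal transformation, the vertices of $G_0$ lie within $\eta=C(\delta\sqrt N)^\alpha$ of their defining positions. Here $\alpha\in(0,1]$ is an absolute constant, and we choose $C$ so that $\eta$ also bounds the inner products along edges. Each $f_j$ is then within $O(\eta)$ of a direction orthogonal to $e_3$. Run the construction exactly on these directions, ignoring the test edges, and let $c_0$ and $x$ be the resulting values.

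All numbers stored in this exact run are bounded by an absolute constant. There are finitely many kinds of steps, and none of them degenerates. By compactness, the two lines in $\RR^3$ that determine a new vertex always form an angle bounded below by an absolute constant. A unit vector whose inner products with two such lines are at most $\varepsilon$ lies within $O(\varepsilon)$ of the line of their cross product. So each step multiplies the error by at most a constant. After $O(m)$ steps, every vertex lies within $C_3^m\eta$ of its exact position.

The test edges now give $|(1-c_0)F_i(x)|=O(C_3^m\eta)$ for all $i$. By \eqref{eqn:gap}, we get $1-c_0=O(C_3^m\eta/\gamma)$. The exact direction $f_0$ satisfies $1-\langle f_0,e_1\rangle^2=(1-c_0)/2$. Hence
\[
q_J\le\det K_J\le1-\langle w_{f_0},w_{e_1}\rangle^2=O(C_3^m\eta/\gamma).
\]
The binary logarithm of the right side is at most $O(m)-\alpha2^m+2^{C_1m/C_2}$, and $m\ge C_2$. For large $C_2$, it follows that $q_J<0.01$.

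\smallskip
Finally, a distribution within total variation distance $1/10$ of an MLE has $q_J>0.14$ in the first case and $q_J<0.11$ in the second. Given its kernel, one determinant decides between them.
\end{proof}

In rank two, the same bound shows that the many local maxima found in \cite{Fri} reflect real computational difficulty.

\begin{proposition}
The decision problem in Theorem~\ref{thm:complexity}(1) is NP-hard for $\cP_{2,n}$.
\end{proposition}
\begin{proof}
Let $G$ be a graph with $g$ edges and no isolated vertices. Replace each edge $ab$ by the three samples $ab,bc,ca$, where $c$ is a new element. Write the kernel as $V^TV$ with $VV^T=\Id_2$. Then $q_{ij}=K_{ii}K_{jj}\sin^2\theta_{ij}$, where $\theta_{ij}$ is the angle between two columns of $V$. Since ${\rm tr}\,K=2$, we have $\prod_iK_{ii}^{D_i}\le\Lambda$. For three lines in the plane, the product of the three squared sines is at most $27/64$, with equality only if the lines are equally spaced. So $\ell\le(27/64)^g\Lambda$. Equality forces each component of $G$ to use three fixed lines, which gives a proper $3$-coloring. Conversely, a $3$-coloring gives equality by Lemma~\ref{lem:hadamard}(1).
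\end{proof}

Two questions remain open. Theorem~\ref{thm:many}(2) assumes a bound on the ratios of the data. We do not know whether, for large $n$, some extremely unbalanced positive data vector has exactly one local maximum in each region. Also, the data in Theorems~\ref{thm:universal} and~\ref{thm:complexity} have many zero entries, as they do whenever there are fewer samples than states. We do not know whether these two theorems persist for positive data.

\end{document}
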